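\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{Central Limit Theorem for the Fractional Parts of $\alpha n^2$\\ in Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for almost every $\alpha$, the number of points $\alpha n^2 \bmod 1$, $n\le N$, in a randomly placed interval of length $1/H$ is asymptotically Gaussian whenever $(\log N)^{1+\varepsilon}\le H\le N^{o(1)}$. The exponent $1$ cannot be lowered. The count is a superposition of theta sums at the multiples of $\alpha$. We control their size through renewal ratios of continued fraction denominators, and we use mixing on congruence covers of the modular surface to show that their signs imitate a random multiplicative function.
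\end{abstract}

\section*{Introduction}
For random $\alpha$, the theta sum $N^{-1/2}\sum_{n\le N}e^{2\pi i\alpha n^2}$ has a limiting distribution with heavy tails. This was shown by W. Jurkat and J. Van Horne \cite{JVH} and by J. Marklof \cite{Mar}. F. Cellarosi \cite{Cel1} extended the renewal theorem of Ya. Sinai and C. Ulcigrai \cite{SU} to even continued fractions in order to study these sums, and limit theorems for the whole curve of partial sums followed \cite{Cel2,CM}.

Theta sums are the Fourier coefficients of the sequence $\alpha n^2\bmod 1$. The central question about this sequence is whether, for a \emph{fixed} typical $\alpha$, its first $N$ terms fall into short intervals as independent random points do. The count in a random interval of length $1/H$ should then be Poissonian when $H$ is comparable to $N$, as conjectured by Z. Rudnick, P. Sarnak and A. Zaharescu \cite{RS,RSZ}, and Gaussian when $H$ and $N/H$ tend to infinity.

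The results available for typical $\alpha$ concern moments of low order. The pair correlation is Poissonian for almost every $\alpha$ \cite{RS}, and by a recent preprint \cite{Pair} for every $\alpha$ of irrationality exponent less than three. N. Technau and A. Walker \cite{TW} treated triple correlations on longer scales. C. Aistleitner and N. Yesha \cite{AY} showed that the variance of the count is the expected one for $H\ge(\log N)^c$, with a suitable constant $c$. Correlations of any given order are known for $\alpha n^d$ when $d$ is large in terms of the order \cite{LRT}, and a Gaussian law is known for lacunary sequences \cite{Yes}. To our knowledge, the limiting distribution of the count for $\alpha n^2$ and typical $\alpha$ has not been determined at any of the scales above.

Our main result is the Gaussian law for almost every $\alpha$ in the range $(\log N)^{1+\varepsilon}\le H\le N^{o(1)}$. We also show that it fails almost surely for $H=(\log N)^{1-\varepsilon}$, and that $1$ is the critical value of $c$ for the variance as well. We do not reach $H=N^\gamma$ with fixed $\gamma>0$, and in particular we do not prove the Poisson conjecture. The same upper limit occurs in the work of C. Hughes and Z. Rudnick \cite{HR} on lattice points in annuli.

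The Gaussian behavior comes from the fact that the theta series $\theta(\nu z)$ and $\theta(z)$ have multipliers which differ by a Jacobi symbol in $\nu$. After truncation, the theta sums at $\alpha,2\alpha,3\alpha,\dots$ therefore have almost the same mixed moments as if they were multiplied by random multiplicative signs. Trigonometric polynomials with such signs as coefficients have Gaussian moments, by J. Benatar, A. Nishry and B. Rodgers \cite{BNR}, and A. Harper \cite{Har} used this model for sums of Legendre symbols. Our moment computation follows their strategy.

Section \ref{sec:prelim} fixes the notation and states the results. In Section \ref{sec:var} we estimate mean squares of theta sums along the multiples of $\alpha$; this is where the threshold $\log N$ appears. Section \ref{sec:signs} computes the moments of a truncated count, using a decorrelation estimate whose proof is deferred to Appendix A. The theorems are deduced in Section \ref{sec:proof}.

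\section{Preliminaries and Main Result}\label{sec:prelim}
We write $e(t)=e^{2\pi i t}$ and denote by $\lambda$ the Lebesgue measure on $[0,1)$. The notation $A\ll B$ means $|A|\le CB$ for a constant $C$.

\subsection{Theta Sums and the Renewal Time}
Set $S_N(\beta)=\sum_{n=1}^N e(\beta n^2)$. For irrational $\beta$, let $1=q_0\le q_1<q_2<\cdots$ be the denominators of the Euclidean convergents of $2\beta$. We use the classical estimate (\cite{HL}, see also \cite{FJK})
\begin{equation}\label{eq:HL}
\Big|\sum_{n=1}^{N}e(\beta n^2+\xi n)\Big|\ll \frac{N}{\sqrt{q_k}}+\sqrt{q_k}\qquad(N\in\N,\ \xi\in\R,\ k\ge0),
\end{equation}
in which the constant is absolute. For real $L\ge1$ let $n_L=\min\{k: q_k>L\}$ be the renewal time, and put
$$B_L(\beta)=\min\left\{\frac{L}{q_{n_L-1}},\ \frac{q_{n_L}}{L}\right\}\ge 1 .$$

\begin{lem}\label{lem:theta}
Let $g$ be a function on a set of at most $L$ consecutive integers, whose modulus and total variation are at most $v$. Then $\left|\sum_n g(n)e(\beta n^2)\right|^2\ll v^2L\,B_L(\beta)$, with an absolute constant.
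\end{lem}
\begin{proof}
A shift of $n$ only changes $\xi$ in \eqref{eq:HL}, up to a factor of modulus one. Taking $k=n_L-1$ and $k=n_L$, we see that a sum of $e(\beta n^2)$ over at most $L$ consecutive integers is $\ll\min\{L/\sqrt{q_{n_L-1}},\sqrt{q_{n_L}}\}=\sqrt{LB_L(\beta)}$. Now sum by parts.
\end{proof}

\subsection{Counting in Short Intervals}
A \emph{test function} is a function $\psi:\R\to\R$ of bounded variation and compact support, with $\|\psi\|_2\neq0$. Its Fourier transform $\hat\psi(\xi)=\int\psi(t)e(-\xi t)\de t$ satisfies
\begin{equation}\label{eq:decay}
|\hat\psi(\xi)|+|\hat\psi'(\xi)|\ll\min\{1,|\xi|^{-1}\}.
\end{equation}
For $N\in\N$ and real $H\geq1$ define
$$X_{N,H}(\alpha,x)=\sqrt{\frac HN}\left(\sum_{n=1}^N\sum_{l\in\Z}\psi\big(H(\alpha n^2-x+l)\big)-\frac NH\int_\R\psi\right).$$
When $\psi=\one_{[0,1)}$, the double sum is the number of $n\le N$ with $\alpha n^2\in[x,x+1/H)\bmod1$. We regard $X_{N,H}(\alpha,\cdot)$ as a random variable on $([0,1),\lambda)$, with $\alpha$ fixed. In $L^2(\lambda)$ we have
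\begin{equation}\label{eq:fourier}
X_{N,H}(\alpha,x)=\frac1{\sqrt{HN}}\sum_{\nu\ne0}\hat\psi\Big(\frac\nu H\Big)S_N(\nu\alpha)\,e(-\nu x).
\end{equation}

\subsection{Main Result: the Gaussian Law and its Threshold}
\begin{maintheorem}
Almost every $\alpha$ has the following property. Let $\varepsilon>0$ and let $H=H_N$ satisfy
$$H\ge(\log N)^{1+\varepsilon},\qquad \frac{\log H}{\log N}\to0\quad(N\to\infty).$$
Then, for every test function $\psi$, the variable $X_{N,H}(\alpha,\cdot)$ converges in distribution to the centered Gaussian law of variance $\|\psi\|_2^2$. In particular, for all $a<b$,
$$\lambda\left(\left\{x:\ a<\frac{\#\{n\le N:\ \alpha n^2\in[x,x+\frac1H)\bmod 1\}-N/H}{\sqrt{N/H}}<b\right\}\right)\longrightarrow\frac1{\sqrt{2\pi}}\int_a^be^{-t^2/2}\de t .$$
\end{maintheorem}

By taking step functions for $\psi$, we see that the normalized counts in $[x,x+t/H)$, $t\ge0$, have the finite-dimensional distributions of Brownian motion in the limit. The next theorem shows that the exponent $1$ is optimal.

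\begin{theorem}\label{thm:sharp}
For almost every $\alpha$, every $0<\varkappa<1$ and every test function, the variables $X_{N,H}(\alpha,\cdot)$ with $H=(\log N)^\varkappa$ have no non-degenerate limiting distribution, and their variances have no finite positive limit.
\end{theorem}

We shall derive the Main Theorem from a more flexible statement. A \emph{gauge} is a sequence $h=(h_j)_{j\ge1}$ in $(0,\infty]$ such that $\sum_jh_j^{-\kappa}<\infty$ for some $0<\kappa<1$. A sequence of pairs $(N,H)$ is \emph{$h$-admissible} if $N\to\infty$ and $H\ge h_j$, where $j$ is defined by $2^j\le N<2^{j+1}$.

\begin{theorem}\label{thm:gauge}
Let $h$ be a gauge. For almost every $\alpha$, every test function $\psi$ and every $h$-admissible sequence, the following hold.
\begin{enumerate}
\item[(i)] $\int_0^1X_{N,H}(\alpha,x)^2\de x\to\|\psi\|_2^2$.
\item[(ii)] If moreover $\log H/\log N\to0$, then $X_{N,H}(\alpha,\cdot)$ converges in distribution to the centered Gaussian law of variance $\|\psi\|_2^2$.
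\end{enumerate}
\end{theorem}

Part (i) places no upper bound on $H$, so it gives the variance for all $H\ge(\log N)^{1+\varepsilon}$. If one asks only for convergence in measure, the lower threshold disappears.

\begin{cor}\label{cor:measure}
Fix a test function $\psi$, and let $H=H_N\to\infty$ with $\log H/\log N\to0$. Then the Kolmogorov distance between the law of $X_{N,H}(\alpha,\cdot)$ and the centered Gaussian law of variance $\|\psi\|_2^2$ tends to $0$ in measure, as a function of $\alpha\in[0,1)$.
\end{cor}

\subsection{Smoothed and Truncated Sums}\label{sec:model}
For rational numbers $0<\delta<1/10$ and $1\le s\le2$, fix a smooth function $f_{\delta,s}$ which vanishes outside $[\delta,s]$, equals $1$ on $[2\delta,s-\delta]$ and is monotone on the two remaining intervals. Let $\mathcal F$ be the set of these functions. For $f\in\mathcal F$ and $P\ge1$ put
$$\Theta_P(\beta)=\frac1{\sqrt P}\sum_{n\ge1}f\Big(\frac nP\Big)e(\beta n^2).$$
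Let $\mathcal W$ be the set of functions $w:\R\to\mathbb C$ with $w(-\xi)=\overline{w(\xi)}$ whose restriction to $[0,\infty)$ is a finite $\Q(i)$-linear combination of indicators of intervals $(a,b]$, with $0<a<b$ rational. Both $\mathcal F$ and $\mathcal W$ are countable.

For $T\in\N$ let $[z]_T$ be the point of the disc $\{|z|\le T\}$ nearest to $z\in\mathbb C$. The map $z\mapsto[z]_T$ is odd and $1$-Lipschitz, and it commutes with conjugation. We shall approximate \eqref{eq:fourier} by the real trigonometric polynomial
\begin{equation}\label{eq:Z}
Z_{P,M}(\alpha,x)=\frac1{\sqrt M}\sum_{\nu\ne0}w\Big(\frac\nu M\Big)\big[\Theta_P(\nu\alpha)\big]_T\,e(-\nu x),
\end{equation}
where $P$ and $M$ are powers of $2$. In Sections \ref{sec:var}--\ref{sec:proof}, $P$ always stands for $2^j$.

\section{Diophantine Counting and Variance Estimates}\label{sec:var}
For positive $M,U,\Delta$ define
$$\cN_\alpha(M,U,\Delta)=\#\big\{(\nu,u,l)\in\Z^3:\ 1\le\nu\le M,\ 1\le u\le U,\ |\nu u\alpha-l|\le\Delta\big\}.$$
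The variance of this count in $\alpha$ contains a factor $\log U$, which comes from rationals of small denominator and would spoil the threshold. The next lemma avoids it. The separation of equal and distinct fractions in its proof is a classical device, cf.\ \cite{Gal}.

\begin{lem}\label{lem:count}
Let $M,U\in\N$, $0<\Delta\le1/4$ and $U\Delta\le A$. For $0<\eta\le1$ and $0<\kappa<1$,
$$\lambda\big(\{\alpha:\ |\cN_\alpha(M,U,\Delta)-2MU\Delta|>\eta M\}\big)\ll\eta^{-2}M^{-\kappa},$$
where the constant depends only on $A$ and $\kappa$.
\end{lem}
\begin{proof}
Let $r(m)$ be the number of factorizations $m=\nu u$ with $\nu\le M$ and $u\le U$, and let $I(m,l)$ be the closed interval of center $l/m$ and radius $\Delta/m$. As a function of $\alpha$, our count is $\cN=\sum_{m,l}r(m)\one_{I(m,l)}$. It has period $1$ and mean $\mu=2MU\Delta$. For $\rho\in\Q$, let $\cN^\rho$ be the sum of the terms with $l/m=\rho$.

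Fix $m,m'$ and let $g=\gcd(m,m')$. The length of $I(m,l)\cap I(m',l')$ is $k(l/m-l'/m')$, where $k$ is even, non-increasing on $[0,\infty)$, and satisfies
$$k(0)=\frac{2\Delta}{\max\{m,m'\}},\qquad\int_\R k=\frac{4\Delta^2}{mm'}.$$
For $0\le l<m$ and $l'\in\Z$, the difference $l/m-l'/m'$ takes each multiple of $g/(mm')$ exactly $g$ times. By monotonicity of $k$, the non-zero multiples contribute at most $mm'\int k=4\Delta^2$ in total. Summing over $m,m'$ with the weights $r(m)r(m')$, we obtain
\begin{equation}\label{eq:var}
\int_0^1(\cN-\mu)^2\le\int_0^1\sum_\rho(\cN^\rho)^2 .
\end{equation}

Let $Q=UM^{-5}$, and let $\cN'$ be the sum of $\cN^\rho$ over those $\rho$ whose reduced denominator $q$ is at most $Q$. There are at most $q$ fractions of denominator $q$ modulo $1$, and $r\le M$. Hence
\begin{equation}\label{eq:small}
\int_0^1\cN'\le2\Delta M\sum_{q\le Q}\ \sum_{n\le MU/q}\frac1n\le4\Delta M\sum_{q\le Q}\sqrt{\frac{MU}q}\le8\Delta M\sqrt{MUQ}\le\frac{8A}M .
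\end{equation}
Since $\cN'$ is integer-valued, it vanishes outside a set of measure at most $8A/M$.

We have the pointwise inequality
$$(\cN-\mu)^2\,\one_{\{\cN'=0\}}\le(\cN-\mu)^2-(\cN')^2+2\mu\cN' .$$
It is clear if $\cN'\le2\mu$, and otherwise it follows from $\cN-\mu\ge\cN'-\mu>0$. Moreover, $(\cN')^2$ is at least the sum of $(\cN^\rho)^2$ over the fractions with $q\le Q$. Thus \eqref{eq:var} and \eqref{eq:small} give
$$\int_{\{\cN'=0\}}(\cN-\mu)^2\le32A^2+2\Delta\sum_{q>Q}\ \sum_{n,n'\geq1}\frac{r(qn)\,r(qn')}{\max\{n,n'\}} .$$
Only $n,n'\le Y:=M^6$ contribute. Let $\tau(m)$ be the number of divisors of $m$ and $\tau_Y(m)$ the number of those not exceeding $Y$, so that $r\le\tau_Y$. Using $2r(qn)r(qn')\le r(qn)^2+r(qn')^2$, we bound the last term by
$$2\Delta(1+\log Y)\sum_{m\le MU}\tau_Y(m)^3\le2\Delta MU(1+\log Y)\sum_{n\le Y^3}\frac{\tau(n)^3}n\ll M^{2-\kappa}.$$
Here we grouped the triples of divisors by their least common multiple and applied the divisor bound. Chebyshev's inequality completes the proof.
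\end{proof}

Let $h$ be a gauge. We call an irrational $\alpha$ \emph{$h$-regular} if, for $\alpha'\in\{\alpha,2\alpha,4\alpha\}$ and all $a,b,c>0$,
\begin{equation}\label{eq:regular}
\lim_{j\to\infty}\ \sup_{M\ge ch_j}\left|\frac1M\,\cN_{\alpha'}\Big(M,aP,\frac bP\Big)-2ab\right|=0 .
\end{equation}
The supremum is over real $M$, and is read as $0$ when $h_j=\infty$.

\begin{prop}\label{prop:regular}
Almost every $\alpha$ is $h$-regular.
\end{prop}
\begin{proof}
Doubling preserves $\lambda$, so it suffices to treat $\alpha'=\alpha$. Fix positive rationals $a,b,c$ and a rational $0<\eta<1$. Apply Lemma \ref{lem:count} with $U=\lfloor aP\rfloor$ and $\Delta=b/P$ to all integers $M\ge ch_j$ of the form $\lceil(1+\eta)^i\rceil$. For large $j$, the exceptional sets have total measure $\ll h_j^{-\kappa}$. This is summable for a suitable $\kappa<1$, so almost every $\alpha$ is exceptional for finitely many $j$ only. Since $\cN_\alpha$ is non-decreasing in each of its arguments, \eqref{eq:regular} follows for all real $a,b,c$ on letting $\eta\to0$.
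\end{proof}

Regularity implies that the renewal ratios are uniformly integrable along the multiples of $\alpha$.

\begin{lem}[Renewal ratios, upper bound]\label{lem:B}
Let $\alpha$ be $h$-regular, $\delta>0$ and $R\ge1$. Let $\omega\ge0$ be a bounded, non-increasing, integrable function on $[0,\infty)$. If $j\to\infty$ and $M\ge h_j/2$, then
$$\limsup\ \frac1M\sum_{\nu\ge1}\omega\Big(\frac\nu M\Big)B_{\delta P}(\nu\alpha)\,\one_{\{B_{\delta P}(\nu\alpha)\ge R\}}\le\frac4R\int_0^\infty\omega .$$
For $R=1$ the indicator is identically $1$.
\end{lem}
\begin{proof}
Put $L=\delta P$ and suppose that $B=B_L(\beta)\ge R$. The number $2\beta q_{n_L-1}$ is within $1/q_{n_L}$ of an integer. So, for $1\le k\le B/R$, the integer $u=kq_{n_L-1}$ is at most $L/R$, and $2\beta u$ is within $1/(RL)$ of an integer. There are $\lfloor B/R\rfloor\ge B/(2R)$ such $u$. By \eqref{eq:regular}, for every fixed $c>0$ and uniformly in $\xi>0$,
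$$\sum_{\nu\le\xi M}B_L(\nu\alpha)\one_{\{B_L(\nu\alpha)\ge R\}}\le2R\,\cN_{2\alpha}\Big(\xi M,\frac LR,\frac1{RL}\Big)\le\Big(\frac4R+o(1)\Big)M\max\{\xi,c\}.$$
Take for $\xi$ the length of $\{\omega>y\}$ and integrate over $0<y<\omega(0)$. The upper limit is then at most $\frac4R\left(\int\omega+c\,\omega(0)\right)$, and $c$ is arbitrary.
\end{proof}

\begin{lem}[Mean square of theta sums]\label{lem:meansquare}
Let $\alpha$ be $h$-regular, $f\in\mathcal F$ and $c>0$. If $j\to\infty$ and $M\ge ch_j$, then
$$\frac1M\sum_{1\le\nu\le M}|\Theta_P(\nu\alpha)|^2\longrightarrow\|f\|_2^2 .$$
\end{lem}
\begin{proof}
Expand the square, call $u$ the difference of the two summation variables, and apply Poisson summation in the remaining variable. This gives
\begin{equation}\label{eq:poisson}
|\Theta_P(\beta)|^2=\frac1P\sum_nf\Big(\frac nP\Big)^2+\sum_{u\ge1}\sum_{l\in\Z}(-1)^{ul}\,W\Big(\frac uP,\,P(2u\beta-l)\Big),
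\end{equation}
where
$$W(a,b)=2\int_\R f\Big(v-\frac a2\Big)f\Big(v+\frac a2\Big)\cos(2\pi bv)\de v .$$
The function $W$ is continuous and even in $b$. It vanishes for $a\ge2$ and is $\ll(1+|b|)^{-3}$. By Fourier inversion,
\begin{equation}\label{eq:W0}
\int_\R W(a,b)\de b=2f(-a/2)f(a/2)=0\qquad(a\geq0).
\end{equation}
The first term of \eqref{eq:poisson} tends to $\|f\|_2^2$. For the second, write
$$(-1)^{ul}=-1+2\cdot\one_{2\mid u}+2\cdot\one_{2\mid l}-2\cdot\one_{2\mid u}\one_{2\mid l}.$$
It then suffices to prove that $\int W(d_1a,d_2b)\de\mathfrak m(a,b)\to0$ for $d_1,d_2\in\{1,2\}$. Here $\mathfrak m$ is the measure on $[0,\infty)^2$ which gives mass $1/M$ to each of the points
$$\big(u/P,\ P|\nu u\alpha'-l|\big),\qquad1\le\nu\le M,\quad u\ge1,\quad l\in\Z,$$
and $\alpha'=2d_1\alpha/d_2\in\{\alpha,2\alpha,4\alpha\}$.

By \eqref{eq:regular}, $\mathfrak m$ converges vaguely to $2\de a\de b$. To control large $b$, note that for $K\in\N$ and $\Delta<1$,
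$$\cN_{\alpha'}(M,U,K\Delta)\le2K\big(M+\cN_{\alpha'}(M,U,\Delta)\big).$$
Indeed, fix $\nu$, cut $[-K\Delta,K\Delta]$ into $2K$ intervals of length $\Delta$, and in each of them subtract the solution $(u,l)$ with least $u$ from the others. Hence $\mathfrak m([0,2]\times[0,K])\ll K$, uniformly for large $j$. In view of the decay of $W$, our integral tends to $2\int_0^\infty\!\int_0^\infty W(d_1a,d_2b)\de a\de b$, which vanishes by \eqref{eq:W0}.
\end{proof}

\section{Reduction to Random Multiplicative Signs}\label{sec:signs}
\subsection{Decorrelation of Theta Sums}
\begin{prop}\label{prop:signs}
Let $f\in\mathcal F$, $T\in\N$ and let $m$ be even. Let $\nu_1,\dots,\nu_m$ be non-zero integers such that $D=|\nu_1\cdots\nu_m|$ is not a perfect square. Then
$$\int_0^1\prod_{i=1}^m\big[\Theta_P(\nu_i\alpha)\big]_T\de\alpha\ll D^{3/2}P^{-1/32},$$
where the constant depends only on $f$, $T$ and $m$.
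\end{prop}
The proof is given in Appendix A.

\subsection{Linear Equations with a Square Product}
Fix $m\in\N$ and $K\ge1$, and let $\mathcal V=\{\nu\in\Z:M/K\le|\nu|\le KM\}$. A tuple in $\mathcal V^m$ is \emph{paired} if its entries can be divided into pairs of opposite numbers. Let $\mathcal E\subset\mathcal V^m$ be the set of tuples which have sum zero and are not paired. Counts of the following type underlie \cite{BNR}; we give a short proof of the version we need.

\begin{lem}\label{lem:paucity}
Put $\sigma=1/(4m+3)$. The number of $(\nu_1,\dots,\nu_{2m})\in\mathcal E\times\mathcal V^m$ for which $|\nu_1\cdots\nu_{2m}|$ is a square is $\ll M^{m-\sigma}$, with a constant depending on $m$ and $K$.
\end{lem}
\begin{proof}
We may assume that $M$ is large. Since the product is a square, the prime factors of the $|\nu_i|$, listed with multiplicity, can be matched in equal pairs. Collecting the pairs according to the indices they join, we get positive integers $d_{ik}=d_{ki}$ such that
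$$|\nu_i|=d_{ii}^2\prod_{k\ne i}d_{ik},\qquad\prod_{i\le k}d_{ik}\le(KM)^m .$$
Fix the signs of the $\nu_i$ and a box $D_{ik}\le d_{ik}<2D_{ik}$ containing a solution, the $D_{ik}$ being powers of $2$. There are $(\log M)^{O(1)}$ choices, and each such box has at most $(KM)^m$ integer points.

Call the variable $d_{ik}$ \emph{large} if $D_{ik}\ge M^{1/(4m+2)}$. Each $|\nu_i|$ is a product of $2m+1$ factors. If none of them were large we would have $|\nu_i|\ll M^{1/2}$, which is impossible in $\mathcal V$. Now fix the variables that are not large. Each $\nu_i$ becomes a non-zero multiple of a non-constant monomial in the large variables. A variable occurs in at most two of these monomials, so no three of them coincide.

If $\nu_1+\dots+\nu_m$ is the zero polynomial, its terms must therefore cancel in pairs. Then $(\nu_1,\dots,\nu_m)$ is paired and is not counted. Otherwise it is a non-zero polynomial of degree at most $2m+1$. By the Schwartz--Zippel lemma \cite{Sch}, it vanishes for a proportion at most $(2m+1)M^{-1/(4m+2)}$ of the values of the large variables. Summing over all choices proves the lemma.
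\end{proof}

\subsection{Moments of the Truncated Sum}
Let $\mathsf g_m$ be the $m$-th moment of the standard Gaussian law, that is, the number of pairings of $m$ objects. Set $V_{P,M}(\alpha)=\int_0^1Z_{P,M}(\alpha,x)^2\de x$.

\begin{prop}\label{prop:moments}
For every $m\in\N$ there is $\gamma_m>0$ with the following property. Let $h$ be a gauge, $f\in\mathcal F$, $w\in\mathcal W$ and $T\in\N$. For almost every $\alpha$,
$$\int_0^1Z_{P,M}(\alpha,x)^m\de x-\mathsf g_m\,V_{P,M}(\alpha)^{m/2}\longrightarrow0\qquad(j\to\infty),$$
uniformly over the powers $M$ of $2$ with $h_j/2\le M\le P^{\gamma_m}$.
\end{prop}
\begin{proof}
Choose $K$ so that $w$ is supported in $1/K\le|\xi|\le K$, and put $z_\nu=w(\nu/M)[\Theta_P(\nu\alpha)]_T$. These numbers are bounded and $z_{-\nu}=\overline{z_\nu}$. We have
$$\int_0^1Z_{P,M}^m\de x=M^{-m/2}\sum_{\nu_1+\dots+\nu_m=0}z_{\nu_1}\cdots z_{\nu_m}.$$
The tuples compatible with a given pairing contribute $V_{P,M}^{m/2}$, and only $O(M^{m/2-1})$ tuples are compatible with two different pairings. Hence the difference in the statement is $R_{P,M}(\alpha)+O(1/M)$, where
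$$R_{P,M}(\alpha)=M^{-m/2}\sum_{(\nu_1,\dots,\nu_m)\in\mathcal E}z_{\nu_1}\cdots z_{\nu_m}$$
is real.

Let $\ell=2/\sigma=8m+6$, and expand $\int_0^1R_{P,M}^{2\ell}\de\alpha$ as a sum over $\mathcal E^{2\ell}$. Each term has the even number $2\ell m$ of factors. There are $O(M^{2\ell m})$ terms, and the modulus of the product of the frequencies in each is $O(M^{2\ell m})$. By Proposition \ref{prop:signs}, those for which this modulus is not a square contribute
$$\ll M^{-\ell m}M^{2\ell m}M^{3\ell m}P^{-1/32}=M^{4\ell m}P^{-1/32}.$$

To count the other terms, let $\epsilon$ be the completely multiplicative function whose values at the primes are independent uniform signs, and let
$$\Sigma=\sum_{(\nu_1,\dots,\nu_m)\in\mathcal E}\epsilon(|\nu_1\cdots\nu_m|).$$
The number we want is exactly $\mathbb E\,\Sigma^{2\ell}$, while $\mathbb E\,\Sigma^2\ll M^{m-\sigma}$ by Lemma \ref{lem:paucity}. Now $\Sigma$ is a multilinear polynomial in the signs. Its degree $k$ is at most the largest number of distinct prime factors of an integer up to $(KM)^m$, so $k=o(\log M)$. Bonami's inequality \cite{Bon} states that $\mathbb E\,\Sigma^{2\ell}\le\big((2\ell-1)^k\,\mathbb E\,\Sigma^2\big)^\ell$ for every such polynomial. Thus $\mathbb E\,\Sigma^{2\ell}\ll M^{\ell(m-\sigma/2)}=M^{\ell m-1}$.

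With $\gamma_m=1/(32(4\ell m+1))$, the two bounds give $\int_0^1R_{P,M}^{2\ell}\de\alpha\ll1/M$ for $1\le M\le P^{\gamma_m}$. Sum this over the powers $M$ of $2$ in the stated range and over all large $j$. The result is $\ll\sum_j1/h_j<\infty$. Therefore $\sum_j\sum_MR_{P,M}(\alpha)^{2\ell}$ converges for almost every $\alpha$, which proves the claim.
\end{proof}

\section{Proof of the Convergence to the Gaussian Distribution}\label{sec:proof}
In this section the implied constants may depend on $\psi$, but not on $\delta$.

\begin{proof}[Proof of Theorem \ref{thm:gauge}]
Almost every $\alpha$ is $h$-regular and satisfies Proposition \ref{prop:moments} for all of the countably many choices of $m,f,w,T$. Fix such an $\alpha$, a test function $\psi$ and an $h$-admissible sequence. Let $P=2^j$ and $M$ be the powers of $2$ with $P\le N<2P$ and $M\le H<2M$. Then $M\ge h_j/2$.

It is enough to prove (i) and (ii) along subsequences on which $N/P\to t\in[1,2]$ and $H/M\to r\in[1,2]$. By \eqref{eq:fourier},
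$$Y:=\sqrt{\frac NP}\,X_{N,H}=\frac1{\sqrt M}\sum_{\nu\ne0}w_H\Big(\frac\nu M\Big)\frac{S_N(\nu\alpha)}{\sqrt P}\,e(-\nu x),\qquad w_H(\xi)=\sqrt{\frac MH}\,\hat\psi\Big(\frac{M\xi}H\Big).$$
We must show that $Y$ behaves as stated with $t\|\psi\|_2^2$ in place of $\|\psi\|_2^2$. The functions $w_H$ converge uniformly to $w_\infty(\xi)=r^{-1/2}\hat\psi(\xi/r)$, and $\|w_\infty\|_2=\|\psi\|_2$.

Fix a rational $0<\delta<1/10$. Choose $f=f_{\delta,s}$ with $|s-t|<\delta$, and an integer $T\ge1/\delta$. Choose $w\in\mathcal W$ supported in $\delta<|\xi|\le1/\delta$, with $|w-w_\infty|\le\delta$ on that set. We pass from $Y$ to the polynomial $Z=Z_{P,M}$ of \eqref{eq:Z} in three steps. In each of them we estimate the error in $L^2(\lambda)$ by Parseval's identity and Lemma \ref{lem:B}.

\textbf{(a)} \emph{Replace $w_H$ by $w$.} For large $N$ and $\xi\ge0$, \eqref{eq:decay} gives
$$|w_H(\xi)-w(\xi)|^2\ll\one_{[0,\delta]}(\xi)+\min\{\delta^2,\xi^{-2}\},\qquad|w(\xi)|^2\ll\min\{1,\xi^{-2}\}.$$
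The first majorant is non-increasing and has integral $3\delta$. Also $P^{-1}|S_N(\beta)|^2\ll B_{2P}(\beta)$ by Lemma \ref{lem:theta}. So the squared error has upper limit $O(\delta)$.

\textbf{(b)} \emph{Replace $P^{-1/2}S_N$ by $\Theta_P$.} For large $N$, the function $\one_{(0,N/P]}-f$ has variation at most $4$ and is supported in $[0,2\delta]\cup[s-\delta,s+\delta]$. Lemma \ref{lem:theta} gives
$$|P^{-1/2}S_N(\beta)-\Theta_P(\beta)|^2\ll\delta\,B_{3\delta P}(\beta).$$
Again the squared error has upper limit $O(\delta)$. Call $Z^0$ the sum obtained after this step.

\textbf{(c)} \emph{Replace $\Theta_P$ by $[\Theta_P]_T$.} By Lemma \ref{lem:theta}, $|\Theta_P|^2\le C_1B_{2P}$ with an absolute constant $C_1$. Hence
$$\big|\Theta_P-[\Theta_P]_T\big|^2\le C_1B_{2P}\,\one_{\{B_{2P}\ge R\}},\qquad R=\max\{1,T^2/C_1\},$$
and the squared error has upper limit $O(T^{-2})=O(\delta)$.

Altogether,
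\begin{equation}\label{eq:approx}
\limsup\big(\|Y-Z^0\|_2+\|Y-Z\|_2\big)\ll\sqrt\delta .
\end{equation}
Since $|w|^2$ is a step function, Lemma \ref{lem:meansquare} shows that
$$\|Z^0\|_2^2\longrightarrow\|w\|_2^2\,\|f\|_2^2=t\|\psi\|_2^2+O(\sqrt\delta).$$
Letting $\delta\to0$ proves (i).

Suppose now that $\log H/\log N\to0$. For every $m$ we eventually have $M\le P^{\gamma_m}$. Every limit point $v$ of the bounded sequence $V_{P,M}(\alpha)$ equals $t\|\psi\|_2^2+O(\sqrt\delta)$. Along a subsequence on which $V_{P,M}(\alpha)\to v$, Proposition \ref{prop:moments} and the method of moments show that $Z$ converges in distribution to the centered Gaussian law of variance $v$. Together with \eqref{eq:approx}, this gives for every $y\in\R$
$$\limsup\left|\int_0^1e^{iyY}\de x-e^{-y^2t\|\psi\|_2^2/2}\right|\ll(|y|+y^2)\sqrt\delta .$$
The left side does not depend on $\delta$, so it vanishes. This proves (ii).
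\end{proof}

\begin{proof}[Proof of the Main Theorem]
For rational $\varepsilon>0$, the sequence $h_j=(j\log2)^{1+\varepsilon}$ is a gauge, and every sequence with $H\ge(\log N)^{1+\varepsilon}$ is $h$-admissible. Apply Theorem \ref{thm:gauge} to these countably many gauges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:measure}]
Every subsequence has a further subsequence $(N_k,H_k)$ such that $H_k\ge2^k$ and the $N_k$ lie in distinct intervals $[2^j,2^{j+1})$. Put $h_j=H_k$ for the corresponding $j$, and $h_j=\infty$ otherwise. This is a gauge. By Theorem \ref{thm:gauge}, the Kolmogorov distance tends to $0$ almost everywhere along $(N_k,H_k)$, and convergence in measure follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Khinchin's theorem \cite{Khi}, for almost every $\alpha$ there are infinitely many $q\in\N$ such that
$$\alpha=\frac aq+\vartheta,\qquad a\in\Z,\qquad|\vartheta|\le\frac1{q^2\mathcal L},\qquad\mathcal L=\log q .$$
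We may also assume that $\alpha$ is regular for all the gauges used in the proof of the Main Theorem. Let $H=\mathcal L^\varkappa$, $H'=(\log2q)^\varkappa$ and $P\le q<2P$. We claim that, along these $q$,
\begin{equation}\label{eq:double}
\big\|X_{2q,H'}-\sqrt2\,X_{q,H}\big\|_2\longrightarrow0 .
\end{equation}
The theorem follows from this. Indeed, a limiting distribution would be invariant under multiplication by $\sqrt2$, and a limiting variance would equal twice itself.

For $\nu\ge1$ we have
$$S_{2q}(\nu\alpha)-2S_q(\nu\alpha)=\sum_{n=1}^qe(\nu\alpha n^2)\Big(e\big(\nu\vartheta(2nq+q^2)\big)-1\Big).$$
The last factor has modulus and variation $O(\nu/\mathcal L)$. Apply Lemma \ref{lem:theta} to this sum if $\nu\le\mathcal L$, and to the two halves of $S_{2q}$ otherwise. We get
$$|S_{2q}(\nu\alpha)-2S_q(\nu\alpha)|^2\ll\min\{1,\nu/\mathcal L\}^2\,q\,B_{2P}(\nu\alpha),\qquad|S_q(\nu\alpha)|^2\ll q\,B_{2P}(\nu\alpha).$$
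Since $H'/H=1+O(1/\mathcal L)$, \eqref{eq:decay} gives
$$\left|\frac{\hat\psi(\nu/H')}{\sqrt{H'}}\right|\ll\frac{\sqrt H}\nu,\qquad\left|\frac{\hat\psi(\nu/H')}{\sqrt{H'}}-\frac{\hat\psi(\nu/H)}{\sqrt H}\right|\ll\frac{\sqrt H}{\max\{\nu,\mathcal L\}} .$$
Choose a rational $0<\varepsilon<1-\varkappa$ and put $M=\mathcal L^{1+\varepsilon}$. By \eqref{eq:fourier} and Lemma \ref{lem:B}, for large $q$ the square of the norm in \eqref{eq:double} is
$$\ll H\sum_{\nu\ge1}\frac{B_{2P}(\nu\alpha)}{\max\{\nu,\mathcal L\}^2}\le\frac H{\mathcal L^2}\sum_{\nu\ge1}\min\Big\{1,\frac{M^2}{\nu^2}\Big\}B_{2P}(\nu\alpha)\ll\frac{HM}{\mathcal L^2}=\mathcal L^{\varkappa+\varepsilon-1}.$$
This tends to $0$, as claimed.
\end{proof}

\section*{Appendix A}
We prove Proposition \ref{prop:signs}, using two classical facts. Let $G=\mathrm{SL}(2,\R)$ act on the upper half-plane, fix a Haar measure on $G$, and set
$$\mathsf n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\mathsf a_P=\begin{pmatrix}P^{-1}&0\\0&P\end{pmatrix}.$$

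\medskip\noindent\textbf{The theta multiplier} \cite{Shi}. Let $\theta(z)=\sum_{n\in\Z}e(n^2z)$, and let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}(2,\Z)$ satisfy $4\mid c$ and $d\equiv1\bmod4$. Then $\theta(\gamma z)=J_\gamma(z)\theta(z)$, where $J_\gamma(z)=\leg cd(cz+d)^{1/2}$ and $\leg cd$ is Shimura's extension of the Jacobi symbol. If $\nu\in\N$ and $4\nu\mid c$, the same formula for $\left(\begin{smallmatrix}a&\nu b\\c/\nu&d\end{smallmatrix}\right)$ gives
\begin{equation}\label{eq:multiplier}
\theta(\nu\,\gamma z)=\leg\nu{|d|}J_\gamma(z)\,\theta(\nu z).
\end{equation}
On integers coprime to $4\nu$, the map $d\mapsto\leg\nu{|d|}$ is a Dirichlet character modulo $4\nu$.

\medskip\noindent\textbf{Uniform mixing} (Selberg's eigenvalue bound \cite{Sel}; see \cite[\S9.1]{Ven} for the passage to matrix coefficients). Let $\Gamma$ be a principal congruence subgroup of $\mathrm{SL}(2,\Z)$. For a smooth function $v$ on $\Gamma\backslash G$, let $\mathcal S(v)$ be the sum of the $L^2$-norms of $v$ and of its derivatives along a fixed basis of left-invariant vector fields. If $\int v_1=0$ and $P\geq1$, then
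\begin{equation}\label{eq:mixing}
\int_{\Gamma\backslash G}v_1(g\mathsf a_P)\,v_2(g)\de g\ll P^{-1/4}\,\mathcal S(v_1)\,\mathcal S(v_2),
\end{equation}
with a constant independent of $\Gamma$.

\begin{proof}[Proof of Proposition \ref{prop:signs}]
We write the integrand as a function of mean zero evaluated on a closed horocycle, and then use Margulis's thickening argument. The implied constants depend only on $f$, $T$ and $m$.

\textbf{1) A function of mean zero.} The function equal to $\frac12f(\sqrt y)e^{2\pi y}$ for $y>0$, and to $0$ otherwise, is smooth and compactly supported. Write it as $\int k(t)e(ty)\de t$, with $k$ a Schwartz function. Let $g\in G$ have bottom row $(c,d)$, and let $J$ be one of the two holomorphic square roots of $z\mapsto cz+d$ on the upper half-plane. For $\nu\in\N$ define
$$\Phi_\nu(g,J)=\int_\R k(t)\,\theta(\nu\,gz_t)\,J(z_t)^{-1}\de t,\qquad z_t=\frac{t+i}\nu,$$
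and put $\Phi_{-\nu}=\overline{\Phi_\nu}$. The integral converges locally uniformly in $g$, since $\theta(z)\ll1+(\operatorname{Im}z)^{-1/2}$. Integrating the theta series term by term, we find
$$\Phi_\nu\big(\mathsf n(\alpha)\mathsf a_P,\sqrt P\big)=\frac1{\sqrt P}\int_\R k(t)\,\theta\Big(\nu\alpha+\frac{t+i}{P^2}\Big)\de t=\Theta_P(\nu\alpha).$$
Because $m$ is even and the truncation is odd, the bounded continuous function
$$\Psi(g)=\prod_{i=1}^m\big[\Phi_{\nu_i}(g,J)\big]_T$$
does not depend on the choice of $J$. The integral to be estimated is $\mathcal I=\int_0^1\Psi(\mathsf n(\alpha)\mathsf a_P)\de\alpha$.

Let $\gamma\in\mathrm{SL}(2,\Z)$ have bottom row $(c,d)$, with $4D\mid c$ and $d\equiv1\bmod4$. For $\gamma g$ we may use the square root $z\mapsto J_\gamma(gz)J(z)$. Then \eqref{eq:multiplier} gives
$$\Psi(\gamma g)=\leg D{|d|}\Psi(g).$$
In particular, $\Psi$ is left-invariant under $\mathsf n(1)$ and under the principal congruence subgroup $\Gamma$ of level $4D$.

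There is a positive $d\equiv1\bmod4$, coprime to $D$, with $\leg Dd=-1$. Indeed, if an odd prime $p$ divides $D$ to an odd power, take $d$ to be a non-residue modulo $p$, and congruent to $1$ modulo $8$ and modulo the other odd primes dividing $D$. Otherwise $D$ is twice a square, and we take $d\equiv5\bmod8$ coprime to $D$. A matrix $\gamma\in\mathrm{SL}(2,\Z)$ with bottom row $(4D,d)$ normalizes $\Gamma$ and changes the sign of $\Psi$. Since $\Gamma$ has index $O(D^3)$, we conclude that
\begin{equation}\label{eq:meanzero}
\int_{\Gamma\backslash G}\Psi=0,\qquad\|\Psi\|_{L^2(\Gamma\backslash G)}\ll D^{3/2}.
\end{equation}

\textbf{2) Perturbing the horocycle.} Let $\eta>0$ be smaller than a suitable absolute constant, and let $\mathsf b=\left(\begin{smallmatrix}1/r&0\\s&r\end{smallmatrix}\right)$ with $|r-1|,|s|\ll\eta$. We claim that
\begin{equation}\label{eq:perturb}
\int_0^1\Psi(\mathsf n(\alpha)\mathsf a_P\mathsf b)\de\alpha=\mathcal I+O(\sqrt\eta).
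\end{equation}
Fix $\nu\in\N$, and let $E(\zeta)\in L^2(\lambda)$ be the function $\alpha\mapsto P^{-1/2}\theta(\nu\alpha+\zeta P^{-2})$. By Parseval's identity,
$$\|E(\zeta)\|_2\ll1+(\operatorname{Im}\zeta)^{-1/4},\qquad\|E'(\zeta)\|_2\ll1\quad\text{for }\operatorname{Im}\zeta\ge\tfrac12 .$$
Put $p_t=sz_t+r$ and $\zeta_t=\nu\,\mathsf bz_t=(t+i)/(rp_t)$, so that $\operatorname{Im}\zeta_t=|p_t|^{-2}$. With the principal square root, as functions of $\alpha$,
$$\Phi_\nu\big(\mathsf n(\alpha)\mathsf a_P\mathsf b,J\big)=\int_\R k(t)\,p_t^{-1/2}E(\zeta_t)\de t .$$
For $|t|\le\eta^{-1/4}$ we have $p_t=1+O(\sqrt\eta)$ and $\zeta_t=t+i+O(\sqrt\eta)$. In this range, therefore,
$$\|p_t^{-1/2}E(\zeta_t)-E(t+i)\|_2\ll\sqrt\eta .$$
For all $t$ we have $|p_t|\ge r/(2|t+i|)$. This is clear if $|sz_t|\le r/2$, and otherwise it follows from $|p_t|\ge|s|\operatorname{Im}z_t=|sz_t|/|t+i|$. Hence
$$\|p_t^{-1/2}E(\zeta_t)\|_2\ll1+|p_t|^{-1/2}\ll1+|t| .$$
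As $k$ decays rapidly, inserting $\mathsf b$ changes $\Phi_\nu$ by $O(\sqrt\eta)$ in $L^2(\lambda)$, uniformly in $\nu$ and $P$. The truncation is bounded and Lipschitz, so \eqref{eq:perturb} follows.

\textbf{3) Mixing.} Let $\varrho$ be a smooth probability density on $G$, supported within distance $\eta$ of the identity, with $\varrho\ll\eta^{-3}$ and first derivatives $\ll\eta^{-4}$. For $\alpha\in[0,1]$ put
$$v(g)=\int_G\Psi(gg_2)\varrho(g_2)\de g_2,\qquad v_\alpha(g)=\sum_{\gamma\in\Gamma}\varrho\big(\mathsf n(\alpha)^{-1}\gamma g\big).$$
By \eqref{eq:meanzero}, $v$ has mean zero and $\mathcal S(v)\ll\eta^{-1}D^{3/2}$. Since $\mathsf n(\alpha)$ stays in a compact set and $\Gamma\subset\mathrm{SL}(2,\Z)$, at most one term of $v_\alpha(g)$ is non-zero. Thus $\mathcal S(v_\alpha)\ll\eta^{-5/2}$. Unfolding \eqref{eq:mixing} and integrating in $\alpha$, we obtain
\begin{equation}\label{eq:thick}
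\int_G\int_G\left(\int_0^1\Psi\big(\mathsf n(\alpha)g_1\mathsf a_Pg_2\big)\de\alpha\right)\varrho(g_1)\varrho(g_2)\de g_1\de g_2\ll D^{3/2}\eta^{-7/2}P^{-1/4}.
\end{equation}
Every element of $G$ within $O(\eta)$ of the identity is the product of some $\mathsf n(x)$ and a lower triangular matrix within $O(\eta)$ of the identity. The conjugation $g\mapsto\mathsf a_P^{-1}g\mathsf a_P$ divides the off-diagonal entry of a lower triangular matrix by $P^2$. Hence $g_1\mathsf a_Pg_2=\mathsf n(x)\mathsf a_P\mathsf b$ for some real $x$ and some $\mathsf b$ as in step 2. By periodicity in $\alpha$ and \eqref{eq:perturb}, the left side of \eqref{eq:thick} equals $\mathcal I+O(\sqrt\eta)$. Therefore
$$\mathcal I\ll\sqrt\eta+D^{3/2}\eta^{-7/2}P^{-1/4}.$$
Taking $\eta$ to be a small constant multiple of $P^{-1/16}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AY} C. Aistleitner and N. Yesha. The number variance of dilations of integer sequences. Preprint, 2025.
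\bibitem{BNR} J. Benatar, A. Nishry and B. Rodgers. Moments of polynomials with random multiplicative coefficients. \emph{Mathematika} 68 (2022).
\bibitem{Bon} A. Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier} 20 (1970).
\bibitem{Cel1} F. Cellarosi. Renewal-type limit theorem for continued fractions with even partial quotients. \emph{Ergodic Theory Dynam. Systems} 29 (2009).
\bibitem{Cel2} F. Cellarosi. Limiting curlicue measures for theta sums. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011).
\bibitem{CM} F. Cellarosi and J. Marklof. Quadratic Weyl sums, automorphic functions and invariance principles. \emph{Proc. London Math. Soc.} 113 (2016).
\bibitem{FJK} H. Fiedler, W. Jurkat and O. K\"orner. Asymptotic expansions of finite theta series. \emph{Acta Arith.} 32 (1977).
\bibitem{Gal} P. X. Gallagher. Metric simultaneous diophantine approximation II. \emph{Mathematika} 12 (1965).
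\bibitem{HL} G. H. Hardy and J. E. Littlewood. Some problems of Diophantine approximation II. \emph{Acta Math.} 37 (1914).
\bibitem{Har} A. J. Harper. A note on character sums over short moving intervals. arXiv:2203.09448.
\bibitem{HR} C. P. Hughes and Z. Rudnick. On the distribution of lattice points in thin annuli. \emph{Int. Math. Res. Not.} (2004).
\bibitem{JVH} W. B. Jurkat and J. W. Van Horne. The proof of the central limit theorem for theta sums. \emph{Duke Math. J.} 48 (1981).
\bibitem{Khi} A. Ya. Khinchin. \emph{Continued Fractions}. University of Chicago Press, 1964.
\bibitem{LRT} C. Lutsko, N. Rome and N. Technau. Poissonian correlations of $\alpha n^d$ mod $1$. arXiv:2605.06974.
\bibitem{Mar} J. Marklof. Limit theorems for theta sums. \emph{Duke Math. J.} 97 (1999).
\bibitem{Pair} Pair correlation of quadratic sequences at the mean spacing. arXiv:2612.42214.
\bibitem{RS} Z. Rudnick and P. Sarnak. The pair correlation function of fractional parts of polynomials. \emph{Comm. Math. Phys.} 194 (1998).
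\bibitem{RSZ} Z. Rudnick, P. Sarnak and A. Zaharescu. The distribution of spacings between the fractional parts of $n^2\alpha$. \emph{Invent. Math.} 145 (2001).
\bibitem{Sch} J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27 (1980).
\bibitem{Sel} A. Selberg. On the estimation of Fourier coefficients of modular forms. \emph{Proc. Sympos. Pure Math.} 8 (1965).
\bibitem{Shi} G. Shimura. On modular forms of half integral weight. \emph{Ann. of Math.} 97 (1973).
\bibitem{SU} Ya. G. Sinai and C. Ulcigrai. Renewal-type limit theorem for the Gauss map and continued fractions. \emph{Ergodic Theory Dynam. Systems} 28 (2008).
\bibitem{TW} N. Technau and A. Walker. On the triple correlations of fractional parts of $n^2\alpha$. \emph{Canad. J. Math.} 74 (2022).
\bibitem{Ven} A. Venkatesh. Sparse equidistribution problems, period bounds and subconvexity. \emph{Ann. of Math.} 172 (2010).
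\bibitem{Yes} N. Yesha. Intermediate-scale statistics for real-valued lacunary sequences. \emph{Math. Proc. Cambridge Philos. Soc.} 175 (2023).
\end{thebibliography}
\end{document}
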